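\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Hop}{\mathrm{H}}
\newcommand{\Pop}{\mathrm{P}}
\newcommand{\Dop}{\mathrm{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Meas}{\mathcal{M}}
\newcommand{\Sol}{\mathcal{V}}
\newcommand{\nl}{\mathcal{N}_{\mathrm{L}}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{An Annihilating-Polynomial Proof of the Representer Theorem for Generalized TV Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a function on the real line from $M$ linear measurements under a generalized total-variation (gTV) penalty. The representer theorem of Gupta, Fageot, and Unser states that the extreme points of the solution set are splines with at most $M-N_0$ knots, where $N_0$ is the dimension of the null space of the regularization operator. We give a short direct proof. One linear dependence among $M+1$ vectors of $\R^M$ produces a nonzero polynomial of degree at most $M-N_0$ that annihilates the innovation of an extreme solution. The knots are among its roots. The argument needs no reduction to interpolation, no elimination of the null space, no partition of a measure, and no theory of faces of convex sets. We also prove existence and compactness under a condition on the data term that is necessary and sufficient.
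\end{abstract}

\section{Introduction}
Finitely many linear measurements cannot determine a signal that is defined on a continuum. One therefore selects a reconstruction by minimizing a cost
\begin{equation}\label{eq:J}
J(f)=E(\z,\Hop f)+\lambda R(f),\qquad \lambda>0,
\end{equation}
where $E$ compares the predicted measurements $\Hop f\in\R^M$ with the data $\z$, and $R$ expresses a prior. Gupta, Fageot, and Unser \cite{GFU} described the minimizers for the Tikhonov penalty $\|\Lop f\|_{L_2}^2$ and for the gTV penalty $\|\Lop f\|_{\Meas}$. Their main result \cite[Theorem~4]{GFU} concerns the latter. It says that the solution set is nonempty, convex, and weak*-compact, and that it is generated by its extreme points, which are $\Lop$-splines with at most $M-N_0$ knots.

The purpose of this paper is to simplify the proof of that theorem. The idea is to multiply the innovation $w=\Lop f$ of a solution by $1\pm q(x)\ee^{-x^2}$, where $q$ is a polynomial of degree at most $M-N_0$. The coefficients of $q$ and the null space of $\Lop$ together offer $M+1$ parameters, so some nontrivial choice leaves the $M$ measurements unchanged. At an extreme point, this forces $w$ to be concentrated on the roots of $q$.

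The contributions are the following.
\begin{itemize}
\item We obtain the spline form and the bound $M-N_0$ together, from a single dimension count.
\item We cover all convex lower-semicontinuous data terms for which the theorem is true. The statement in \cite{GFU} has no growth condition on $E$, although its proof invokes coercivity and strict convexity. We replace these two properties by a weaker condition, which we show to be necessary.
\item For completeness, we include the Tikhonov case. It shares the existence proof with the gTV case, and the rest of its proof is classical.
\end{itemize}

Sections~\ref{sec:form} and~\ref{sec:results} contain the setting and the statements. Section~\ref{sec:comp} compares the argument with earlier ones. The complete proofs are in the appendices, with the new argument in Appendix~\ref{app:gtv}.

\subsection{Related Work}
Quadratic penalties belong to the classical theory of smoothing splines \cite{Wahba}; see \cite{Unser26} for a recent general treatment.

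Sparse solutions of problems over measures go back to Zuhovickii \cite{Zuh} and to Fisher and Jerome \cite{FJ}. The proofs known to us that describe all extreme solutions follow one of two routes. The first perturbs a measure on disjoint sets and reaches a contradiction. It is the route of \cite{FJ} and of Unser, Fageot, and Ward \cite{UFW}, on which \cite{GFU} and the periodic version \cite{FS} rely. The second, due to Boyer \emph{et al.} \cite{Boyer} and refined by Duval \cite{Duval}, builds on the results of Dubins and Klee \cite{Dubins,Klee} on convex sets; it is also used in \cite{Unser21}. The existence of one sparse solution is proved in wide generality in \cite{FW,BC}.

Our proof is closest to the first route, from which it keeps the principle of a perturbation that the measurements cannot see. Testing extremality by multiplying a measure by a bounded function is an old device, found in de Branges \cite{deB} and Douglas \cite{Douglas}. Locating Dirac impulses at the roots of an annihilating polynomial is Prony's idea, familiar from sampling theory \cite{VMB}. Our part is to combine these ideas in one count that includes the null space. The existence proof is the standard argument by directions of recession \cite[Sections 8 and 27]{Rock}.

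\section{Formulation}\label{sec:form}
We work in the setting of \cite{GFU}. All spaces are real.

\subsection{Measurement Operator and Data-Fidelity Term}
A function $f$ in the search space $\X$ is observed through
\[
\Hop f=(\langle h_1,f\rangle,\ldots,\langle h_M,f\rangle).
\]
The data $\z\in\R^M$ are fixed. The data term $E(\z,\cdot)$ takes values in $[0,\infty]$, so that exact interpolation and other hard constraints are allowed.

\subsection{Regularization Operator}
The operator $\Lop$ maps a vector space of functions on $\R$, its domain, to distributions. Any restriction on growth at infinity is regarded as part of the domain.

\begin{definition}
We call $\Lop$ \emph{spline-admissible} if it is linear, commutes with shifts, has a null space $\nl$ of finite dimension $N_0$, and has a Green's function $\rho_\Lop$, so that $\Lop\rho_\Lop=\delta$.
\end{definition}

\begin{definition}
A \emph{nonuniform $\Lop$-spline} is a function $f$ whose innovation $\Lop f$ is a finite linear combination of Dirac impulses. The positions of the impulses are its \emph{knots}.
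\end{definition}

\subsection{Regularization Norms}
The Tikhonov case is $R(f)=\|\Lop f\|_{L_2}^2$, and we then set $\Y=L_2(\R)$. The gTV case is $R(f)=\|\Lop f\|_\Meas$, and we then set $\Y=\Meas$. Here, $\Meas=C_0(\R)'$ is the space of finite signed Borel measures, with norm $\|w\|_\Meas=|w|(\R)$. For a bounded continuous function $u$, one has
\begin{equation}\label{eq:mult}
\|uw\|_\Meas=\int_\R|u|\ud|w|.
\end{equation}

\subsection{Search Space}
The search space is $\X=\{f:\Lop f\in\Y\}$. It is denoted by $\X_2$ when $\Y=L_2$ and by $\X_1$ when $\Y=\Meas$. As in \cite[Supplementary Material]{GFU} and \cite{UFW}, it comes with a projector $\Pop$ onto $\nl$ and is identified with $\Y\times\nl$ through the bijection
\begin{equation}\label{eq:ident}
f\mapsto(\Lop f,\Pop f),\qquad \|f\|=\|\Lop f\|_\Y+\|\Pop f\|_{\nl}.
\end{equation}
Thus $\X_1$ is the dual of $C_0(\R)\times\R^{N_0}$, and $\X_2$ is the dual of $L_2(\R)\times\R^{N_0}$. This identification defines the weak* topology to which the theorem refers, so it is part of the setting. For $\Lop=\Dop^{N}$, it only says that $f$ is recovered from $\Dop^Nf$ by $N$ integrations, with constants fixed by $\Pop f$. On the reflexive space $\X_2$, every bounded linear functional is weak*-continuous.

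We use two textbook theorems \cite[Chapter~3]{Rudin}. In a dual Banach space, a bounded weak*-closed set is weak*-compact (Banach--Alaoglu), and a nonempty convex weak*-compact set is the weak*-closed convex hull of its extreme points (Krein--Milman).

\section{Theoretical Results}\label{sec:results}
The solution set of \eqref{eq:J} is
\[
\Sol=\{f\in\X:\ J(f)=\inf\nolimits_{\X}J<\infty\}.
\]
The first assumption is that of \cite{GFU}.

\begin{assumption}\label{as:1}\leavevmode
\begin{enumerate}
\item $\Hop:\X\to\R^M$ is linear and bounded.
\item $E(\z,\cdot)$ is convex and lower semicontinuous.
\item $\Lop$ is spline-admissible, and $p_1,\ldots,p_{N_0}$ is a basis of $\nl$.
\item $\Hop$ is injective on $\nl$. In particular, $N_0\le M$.
\end{enumerate}
\end{assumption}

The second one prevents an escape to infinity along the null space.

\begin{assumption}\label{as:2}
There is $f_0\in\X$ with $J(f_0)<\infty$ such that
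\[
\sup_{t\ge0}E(\z,\Hop f_0+t\,\Hop p)=\infty\quad\text{for all }p\in\nl\setminus\{0\}.
\]
\end{assumption}

Under Assumption~\ref{as:1}, a feasible problem satisfies Assumption~\ref{as:2} if $E(\z,\cdot)$ is coercive or if $N_0=0$. Theorem~\ref{th:set} shows that Assumption~\ref{as:2} holds whenever $\Sol$ is nonempty and weak*-compact. It therefore excludes no problem for which the conclusion of \cite[Theorem~4]{GFU} is true.

\subsection{Inverse Problem with Tikhonov Regularization}
Following \cite{GFU}, we let $\Lop^{-1}$ be the convolution with $\rho_\Lop$, which satisfies $\Lop(\rho_\Lop*\psi)=\psi$ for $\psi\in C_c^\infty(\R)$. The basis functions are $\varphi_m=(\Lop^*\Lop)^{-1}h_m$, also written $\mathcal F^{-1}\{\widehat h_m/|\widehat\Lop|^2\}$. We read this formula as $\varphi_m=\Lop^{-1}(\Lop^{-1})^*h_m$. That is, we suppose that functions $\varphi_m$ are given in the domain of $\Lop$ with
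\begin{equation}\label{eq:phi}
\langle\Lop\varphi_m,\psi\rangle=\langle h_m,\rho_\Lop*\psi\rangle,\qquad\psi\in C_c^\infty(\R).
\end{equation}
These conventions are needed only for the next statement.

\begin{theorem}\label{th:tik}
Under Assumptions~\ref{as:1} and~\ref{as:2} with $\X=\X_2$, the set $\Sol$ is nonempty. Each $f\in\Sol$ can be written as
\begin{equation}\label{eq:tik}
f=\sum_{m=1}^Ma_m\varphi_m+\sum_{n=1}^{N_0}b_np_n,
\end{equation}
with $\sum_m a_m\langle h_m,p_n\rangle=0$ for every $n$. The solution is unique if $E(\z,\cdot)$ is strictly convex where it is finite.
\end{theorem}

\subsection{Inverse Problem with gTV Regularization}
We now come to the main theorem.

\begin{theorem}\label{th:gtv}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold with $\X=\X_1$ and that $\Hop$ is weak*-continuous. Then $\Sol$ is nonempty, convex, and weak*-compact, and it is the weak*-closed convex hull of its extreme points. Every extreme point is a nonuniform $\Lop$-spline
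\begin{equation}\label{eq:gtv}
f=\sum_{k=1}^Ka_k\,\rho_\Lop(\cdot-x_k)+\sum_{n=1}^{N_0}b_np_n
\end{equation}
with $K\le M-N_0$ and $\|\Lop f\|_\Meas=\sum_{k=1}^K|a_k|$.
\end{theorem}

The part that is common to both penalties is stated separately.

\begin{theorem}\label{th:set}
Suppose that Assumption~\ref{as:1} holds with $\X=\X_1$ or $\X=\X_2$ and that $\Hop$ is weak*-continuous. Then $\Sol$ is convex. It is nonempty and weak*-compact if and only if Assumption~\ref{as:2} holds. If $E(\z,\cdot)$ is strictly convex where it is finite, then $\Hop$ and $R$ are constant on $\Sol$.
\end{theorem}

\subsection{Illustration with the Derivative Operator}
Our statements differ from the wording in \cite{GFU} in three places, and each change is forced. Let $\Lop=\Dop$, so that $\nl$ consists of the constants. Fix $h_1\in C_c^\infty(\R)$ with integral $1$, and let $\Pop f$ be the constant $\langle h_1,f\rangle$.

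\subsubsection{Growth of the Data Term}
Take $M=1$ and $E(z,y)=\ee^{y-z}$. Assumption~\ref{as:1} holds. The cost is positive and tends to $0$ along constants that tend to $-\infty$, so there is no minimizer.

\subsubsection{Strict Convexity}
Take $M=1$ and $E(z,y)=\max(|y-z|-1,0)$. For either penalty, every constant in $[z-1,z+1]$ is a minimizer. Convexity alone thus gives neither the uniqueness in Theorem~\ref{th:tik} nor the common measurements in Theorem~\ref{th:set}. Theorem~\ref{th:gtv} does apply to this example.

\subsubsection{Closure of the Convex Hull}
Choose $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\{\psi=1\}=[0,1]$. Add the measurement $h_2=-\psi'$ and impose $\Hop f=(0,1)$ exactly. For $w=\Dop f$, the second constraint reads $\int\psi\ud w=1$. It implies $\|w\|_\Meas\ge1$, with equality exactly when $w$ is a probability measure on $[0,1]$. The extreme gTV solutions are therefore unit steps plus a constant, and they attain the bound $M-N_0=1$. The Lebesgue measure on $[0,1]$ gives a ramp, which is a solution but not a finite convex combination of steps.

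\section{Comparison}\label{sec:comp}
The shortest earlier derivation of \eqref{eq:gtv} that we can assemble from the literature has four stages. One passes to an interpolation problem, transfers it to measures while eliminating the null space, excludes too many disjoint sets of nonzero mass, and deduces that the measure is a finite sum of impulses. We indicate what becomes of each stage.

\subsection{Reduction to Interpolation}
In \cite{GFU}, strict convexity is used to show that all solutions have the same measurements, after which \cite[Theorem~2]{UFW} is quoted. In \cite{Boyer,FS}, an auxiliary interpolation problem is attached to each extreme point. We work with $J$ itself. The data term takes the same value at the three points that we compare, so none of its properties matter.

\subsection{Null-Space Component}
The perturbation argument in \cite{UFW} yields $K\le M$, and the bound $M-N_0$ is the subject of a second theorem. Elsewhere, the null space is removed by a projection of the data \cite{FW} or by a quotient \cite{Boyer,Duval,BC}. In our proof, the null space supplies $N_0$ of the $M+1$ dependent vectors, which lowers the degree of the polynomial by $N_0$.

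\subsection{Sparsity of the Innovation}
The argument in \cite{UFW} supposes that $M+1$ disjoint Borel sets carry mass, and it distinguishes two cases according to the first variation of the norm. One must then pass from the absence of such sets to a sum of impulses. The geometric route \cite{Boyer,Duval} needs instead a bound on the dimension of a face, a theorem of Carath\'eodory type, and the extreme points of the unit ball of $\Meas$.

Our multipliers $x^j\ee^{-x^2}$ are fixed in advance, independently of the solution. They lead without case distinction to one annihilation identity. The discreteness of the innovation and the number of knots then follow together from the fact that a nonzero polynomial of degree at most $d$ has at most $d$ roots.

\subsection{Scope}
The simplification concerns the form of the extreme points. Existence and the closed convex hull rest on Banach--Alaoglu and Krein--Milman, as in \cite{UFW,FS}. Our root count is one-dimensional, like the theorem of \cite{GFU}, whereas \cite{UFW} covers several variables and \cite{Boyer,Duval} cover general convex penalties.

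\section{Conclusion}
The gTV representer theorem comes down to two elementary facts: $M+1$ vectors of $\R^M$ are dependent, and a nonzero polynomial has no more roots than its degree. They are linked by the observation that the total variation of $(1+u)w$ is affine in $u$ for $|u|\le1$. The data term matters only for the existence, convexity, and compactness statements.

\appendices

\section{Proof of Theorem~\ref{th:set}}\label{app:set}
The map $f\mapsto\|\Lop f\|_\Y$ is a supremum of weak*-continuous linear functionals, and $\Hop$ is weak*-continuous. Hence $J$ is convex and weak* lower semicontinuous, and $\Sol$ is convex and weak*-closed.

\textit{Existence and Compactness.}
Let $f_0$ be as in Assumption~\ref{as:2}. The set $S=\{f:J(f)\le J(f_0)\}$ is convex and weak*-closed, and $\|\Lop f\|_\Y$ is bounded on $S$ because $E\ge0$.

Suppose that there are $f_k\in S$ with $r_k=\|f_k-f_0\|\to\infty$. The unit vectors $e_k=(f_k-f_0)/r_k$ satisfy $\|\Lop e_k\|_\Y\to0$. Since $\nl$ is finite-dimensional, \eqref{eq:ident} shows that a subsequence converges in norm to a unit vector $p\in\nl$. For $t\ge0$, convexity gives $f_0+te_k\in S$ as soon as $r_k\ge t$. Hence $f_0+tp\in S$ for all $t\ge0$, contrary to Assumption~\ref{as:2}.

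Thus $S$ is bounded, and it is weak*-compact by Banach--Alaoglu. The lower-semicontinuous function $J$ attains its minimum on $S$. So $\Sol$ is a nonempty weak*-closed subset of $S$, and it is weak*-compact.

\textit{Necessity.}
Let $\Sol$ be nonempty and weak*-compact, and take $f_0\in\Sol$ and $p\in\nl\setminus\{0\}$. If the convex function $t\mapsto E(\z,\Hop f_0+t\,\Hop p)$ were bounded on $[0,\infty)$, it would be nonincreasing. Then $\Sol$ would contain $f_0+tp$ for all $t\ge0$, which is impossible because $\Pop(\Sol)$ is compact.

\textit{Common Measurements.}
Under strict convexity, the midpoint of two solutions with different measurements would have a smaller cost. So $\Hop$ is constant on $\Sol$, and then so is $R$, by \eqref{eq:J}.\hfill$\square$

\section{Proof of Theorem~\ref{th:tik}}\label{app:tik}
\textit{Existence and Uniqueness.}
Existence was proved in Appendix~\ref{app:set}. Two solutions have the same image under $\Lop$, because $\|\cdot\|_{L_2}^2$ is strictly convex. If $E(\z,\cdot)$ is strictly convex where it is finite, they also have the same measurements, so they coincide by Assumption~\ref{as:1}.iv).

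\textit{Form of the Minimizer.}
Let $f\in\Sol$. If $\Hop g=0$, then $t\mapsto\|\Lop f+t\,\Lop g\|_{L_2}^2$ is minimal at $t=0$, so $\langle\Lop f,\Lop g\rangle=0$. A linear functional that vanishes on the kernel of $\Hop$ factors through $\Hop$. Hence there are $a_1,\ldots,a_M$ such that
\[
\langle\Lop f,\Lop g\rangle=\sum_{m=1}^Ma_m\langle h_m,g\rangle,\qquad g\in\X_2.
\]
The choice $g=p_n$ gives the orthogonality relations. The choice $g=\rho_\Lop*\psi$, together with \eqref{eq:phi}, gives $\Lop(f-\sum_ma_m\varphi_m)=0$, which is \eqref{eq:tik}.\hfill$\square$

\section{Proof of Theorem~\ref{th:gtv}}\label{app:gtv}
\textit{Existence of Solutions.}
By Appendix~\ref{app:set}, $\Sol$ is nonempty, convex, and weak*-compact. By Krein--Milman, it is the weak*-closed convex hull of its extreme points.

\textit{Form of the Extreme Points.}
Let $f$ be an extreme point of $\Sol$, and put $w=\Lop f$ and $d=M-N_0$. By \eqref{eq:ident}, there are $g_0,\ldots,g_d\in\X_1$ with
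\[
\Lop g_j=x^j\ee^{-x^2}w.
\]
The $M+1$ vectors $\Hop g_0,\ldots,\Hop g_d,\Hop p_1,\ldots,\Hop p_{N_0}$ of $\R^M$ are linearly dependent. So $\Hop g=0$ for some
\[
g=\sum_{j=0}^dc_jg_j+\sum_{n=1}^{N_0}\beta_np_n
\]
whose coefficients are not all zero. Since $\Hop$ is injective on $\nl$, the polynomial $q(x)=\sum_{j=0}^dc_jx^j$ is nonzero. We have $\Lop g=uw$ with $u(x)=q(x)\ee^{-x^2}$, and we rescale the coefficients so that $|u|\le1$.

Now $\Hop(f\pm g)=\Hop f$, and \eqref{eq:mult} gives
\[
\|\Lop(f\pm g)\|_\Meas=\int_\R(1\pm u)\ud|w|.
\]
Therefore $J(f+g)+J(f-g)=2J(f)$. As $J(f)$ is the minimum, both $f+g$ and $f-g$ belong to $\Sol$. Their midpoint $f$ is extreme, so $g=0$ and
\[
q(x)\,\ee^{-x^2}\,w=\Lop g=0.
\]
By \eqref{eq:mult}, this means that $\int|u|\ud|w|=0$. Hence $w$ is concentrated on the real roots of $q$, of which there are at most $d$. In other words,
\[
w=\sum_{k=1}^Ka_k\,\delta(\cdot-x_k),\qquad K\le M-N_0,
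\]
with distinct $x_k$, and $\|w\|_\Meas=\sum_k|a_k|$. Finally, the function $f-\sum_ka_k\rho_\Lop(\cdot-x_k)$ lies in $\nl$, which proves \eqref{eq:gtv}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{GFU}
H.~Gupta, J.~Fageot, and M.~Unser, ``Continuous-domain solutions of linear inverse problems with Tikhonov vs.\ generalized TV regularization,'' arXiv:1802.01344, Feb.\ 2018. Our numbering and comments refer to this version. Journal version: \emph{IEEE Trans. Signal Process.}, vol.~66, no.~17, pp.~4670--4684, 2018.

\bibitem{Wahba}
G.~Wahba, \emph{Spline Models for Observational Data}. SIAM, 1990.

\bibitem{Unser26}
M.~Unser, ``Splines and operators: Part II -- Resolution of inverse problems,'' arXiv:2610.14920, 2026.

\bibitem{Zuh}
S.~I. Zuhovickii, ``Remarks on problems in approximation theory,'' \emph{Mat. Zbirnik KDU}, pp.~169--183, 1948.

\bibitem{FJ}
S.~D. Fisher and J.~W. Jerome, ``Spline solutions to $L^1$ extremal problems in one and several variables,'' \emph{J. Approx. Theory}, vol.~13, pp.~73--83, 1975.

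\bibitem{UFW}
M.~Unser, J.~Fageot, and J.~P. Ward, ``Splines are universal solutions of linear inverse problems with generalized TV regularization,'' \emph{SIAM Rev.}, vol.~59, no.~4, pp.~769--793, 2017.

\bibitem{FS}
J.~Fageot and M.~Simeoni, ``TV-based reconstruction of periodic functions,'' \emph{Inverse Problems}, vol.~36, 2020, arXiv:2006.14097.

\bibitem{Boyer}
C.~Boyer, A.~Chambolle, Y.~De~Castro, V.~Duval, F.~de~Gournay, and P.~Weiss, ``On representer theorems and convex regularization,'' \emph{SIAM J. Optim.}, vol.~29, no.~2, pp.~1260--1281, 2019.

\bibitem{Duval}
V.~Duval, ``An epigraphical approach to the representer theorem,'' \emph{J. Convex Anal.}, vol.~28, 2021, arXiv:1912.13224.

\bibitem{Dubins}
L.~E. Dubins, ``On extreme points of convex sets,'' \emph{J. Math. Anal. Appl.}, vol.~5, pp.~237--244, 1962.

\bibitem{Klee}
V.~Klee, ``On a theorem of Dubins,'' \emph{J. Math. Anal. Appl.}, vol.~7, pp.~425--427, 1963.

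\bibitem{Unser21}
M.~Unser, ``A unifying representer theorem for inverse problems and machine learning,'' \emph{Found. Comput. Math.}, vol.~21, pp.~941--960, 2021.

\bibitem{FW}
A.~Flinth and P.~Weiss, ``Exact solutions of infinite dimensional total-variation regularized problems,'' \emph{Inf. Inference}, vol.~8, no.~3, pp.~407--443, 2019.

\bibitem{BC}
K.~Bredies and M.~Carioni, ``Sparsity of solutions for variational inverse problems with finite-dimensional data,'' \emph{Calc. Var. Partial Differential Equations}, vol.~59, 2020, arXiv:1809.05045.

\bibitem{deB}
L.~de~Branges, ``The Stone--Weierstrass theorem,'' \emph{Proc. Amer. Math. Soc.}, vol.~10, pp.~822--824, 1959.

\bibitem{Douglas}
R.~G. Douglas, ``On extremal measures and subspace density,'' \emph{Michigan Math. J.}, vol.~11, pp.~243--246, 1964.

\bibitem{VMB}
M.~Vetterli, P.~Marziliano, and T.~Blu, ``Sampling signals with finite rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~50, no.~6, pp.~1417--1428, 2002.

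\bibitem{Rock}
R.~T. Rockafellar, \emph{Convex Analysis}. Princeton Univ. Press, 1970.

\bibitem{Rudin}
W.~Rudin, \emph{Functional Analysis}, 2nd~ed. McGraw-Hill, 1991.

\end{thebibliography}

\end{document}
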